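\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\esslimsup}{\operatornamewithlimits{ess\,lim\,sup}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\meas}{\operatorname{meas}}

\title{On extremal entropy solutions and decay for degenerate anisotropic parabolic equations: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Panov's theorem that a degenerate anisotropic parabolic equation with continuous flux and bounded initial data has a largest and a smallest entropy solution. The a priori estimate on which the theorem rests is obtained by applying Kato's inequality at $n$ consecutive levels, where $n$ is the space dimension. The $L^1$-contraction and the comparison principle for periodic data follow at once. We also prove Panov's decay theorem, under its exact nonlinearity-diffusivity condition, by means of two explicit barriers. This proof needs neither periodic solutions nor $H$-measures.

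\medskip
Keywords: degenerate parabolic equations, continuous flux, extremal entropy solutions, Kato inequality, comparison principle, long time decay
\end{abstract}

\section{Introduction}
This note concerns the Cauchy problem
\begin{gather}
u_t+\div_x(\varphi(u)-a(u)\nabla_x u)=0, \label{eq}\\
u(0,x)=u_0(x)\in L^\infty(\R^n), \label{ini}
\end{gather}
posed in $\Pi=(0,+\infty)\times\R^n$. Of the flux $\varphi=(\varphi_1,\ldots,\varphi_n)$ we ask only continuity. The diffusion matrix has the form $a=b^\top b$, where $b$ is a fixed $n\times n$ matrix with entries in $L^\infty(\R)$. It may degenerate, and the case $a\equiv0$ of conservation laws is included.

Let $A$ and $B$ be primitives of $a$ and $b$, and let $B_j$ be the $j$-th row of $B$. For a matrix field $H$ we write $D^2_x\cdot H=\sum_{i,j}\partial_{x_i}\partial_{x_j}H_{ij}$. For continuous $f$ and $g\in C^1(\R)$ we put
$$
T_g(f)(u)=g(u)f(u)-\int_0^u f(z)g'(z)dz,
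$$
so that $T_g(f)'=gf'$ when $f$ is Lipschitz. Solutions are understood in the sense of Chen and Perthame \cite{CP}, as in \cite{Pa21}.

\begin{definition}\label{def}
An entropy solution (e.s.) of (\ref{eq}), (\ref{ini}) is a function $u\in L^\infty(\Pi)$ such that

(i) $p_j:=\div_x B_j(u)\in L^2_{loc}(\Pi)$ for $j=1,\ldots,n$;

(ii) $\div_x T_g(B_j)(u)=g(u)p_j$ in $\D'(\Pi)$ for all $j$ and all $g\in C^1(\R)$;

(iii) with $p=(p_1,\ldots,p_n)$, every convex $\eta\in C^2(\R)$ satisfies
$$
\eta(u)_t+\div_x T_{\eta'}(\varphi)(u)-D^2_x\cdot T_{\eta'}(A)(u)+\eta''(u)|p|^2\le0 \ \mbox{ in } \D'(\Pi);
$$

(iv) $\displaystyle\esslim_{t\to0}u(t,\cdot)=u_0$ in $L^1_{loc}(\R^n)$.
\end{definition}

Constants are e.s. The choice $\eta(u)=\pm u$ shows that every e.s. satisfies
\begin{equation}\label{weak}
u_t+\div_x\varphi(u)-D^2_x\cdot A(u)=0 \ \mbox{ in } \D'(\Pi).
\end{equation}
Since $\varphi$ is only continuous, an e.s. need not be unique \cite{KP}. Panov \cite{Pa21} proved the four theorems below, and our purpose is to give simpler proofs of all of them. The first is the basic one.

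\begin{theorem}\label{th1}
For every $u_0\in L^\infty(\R^n)$ problem (\ref{eq}), (\ref{ini}) has e.s. $u_-$ and $u_+$ such that $u_-\le u\le u_+$ a.e. in $\Pi$ for every e.s. $u$ of this problem.
\end{theorem}

These inequalities determine $u_\pm$ uniquely. The extremal solutions depend contractively on the data. We write $z^+=\max(z,0)$.

\begin{theorem}\label{th2}
Let $u,v$ be any e.s. with initial data $u_0,v_0$, and let $u_\pm,v_\pm$ be the extremal e.s. for these data. Then for a.e. $t>0$ both
$$
\int_{\R^n}(u-v_+)^+(t,x)dx \quad\mbox{and}\quad \int_{\R^n}(u_--v)^+(t,x)dx
$$
are at most $\int_{\R^n}(u_0-v_0)^+dx$. In particular, this bound holds for the pairs $(u_+,v_+)$ and $(u_-,v_-)$.
\end{theorem}

A function is called periodic if it is invariant under a lattice of rank $n$.

\begin{theorem}\label{th3}
Let $u,v$ be e.s. with initial data $u_0\le v_0$. If $u_0$ or $v_0$ is periodic, then $u\le v$ a.e. in $\Pi$.
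\end{theorem}

The fourth theorem gives decay in the norm $\|h\|_X=\sup_{y\in\R^n}\int_{|x-y|<1}|h(x)|dx$.

\begin{theorem}\label{th4}
Suppose that
\begin{equation}\label{van}
\meas\{x\in\R^n: |u_0(x)|>\kappa\}<\infty \quad\mbox{for all } \kappa>0,
\end{equation}
and that there is no interval $(0,\kappa)$ or $(-\kappa,0)$ on which $\varphi$ is affine and $a=0$ a.e. Then every e.s. $u$ of (\ref{eq}), (\ref{ini}) satisfies
$$
\esslim_{t\to+\infty}\|u(t,\cdot)\|_X=0.
$$
\end{theorem}

By (\ref{weak}), $u$ has a representative that is weakly-$*$ continuous in $t$. For it the essential limit is an ordinary limit, because $\|\cdot\|_X$ is weakly-$*$ lower semicontinuous.

Theorem~\ref{th1} goes back, for conservation laws, to Andreianov, B\'enilan and Kruzhkov \cite{ABK} (data vanishing at infinity) and to Panov \cite{Pa02} (bounded data). The isotropic parabolic case is treated in \cite{Pa19}. We keep two ideas from this work. One is that two e.s. can be compared if the set $\{u>v\}$ has finite measure \cite[Lemma~1]{ABK}. The other is to replace the data by a larger constant outside a ball, as in \cite{Pa21}. Lemma~\ref{closed} and the argument for periodic data also follow \cite{Pa21}.

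The difficulty is to show that $\{u>v\}$ does have finite measure. In \cite[Proposition~2.2]{Pa21} this requires a family of power-type entropies, an optimized bound for the ratio of flux to entropy, a moving radial weight with a matrix inequality for its Hessian, and three successive limits. The same scheme is used in the later paper \cite{Pa22a}. We replace it by Lemma~\ref{levels}, a finite iteration over levels in the spirit of De Giorgi: each increase of the level gains one power of the radius. In addition, we approximate from above and below at the same time. This gives the uniform bound and the initial condition for the limits, so the maximum principle and the reformulation of (iv) in \cite[Proposition~2.1]{Pa21} are not needed.

In \cite{Pa21}, and in its extension \cite{Pa22b}, decay is obtained by comparison with periodic solutions. Their decay is the main theorem of \cite{Pa20}, proved with $H$-measures. Our proof of Theorem~\ref{th4} uses only Lemma~\ref{levels} and Kato's inequality between $u$ and constants.

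\section{Preliminaries}
We use the notation $K_R=\{x\in\R^n:|x|<R\}$, $\Pi_T=(0,T)\times\R^n$, and
$$
[f](u,v)=f(\max(u,v))-f(v).
$$
Note that $[f](u,v)=0$ unless $u>v$. We start from the two standard facts that are also taken as known in \cite{Pa21}.

\medskip\noindent
\textbf{(K)} \emph{Any two e.s. $u,v$ satisfy Kato's inequality}
$$
((u-v)^+)_t+\div_x[\varphi](u,v)-D^2_x\cdot[A](u,v)\le0 \ \mbox{ in } \D'(\Pi).
$$
\textbf{(E)} \emph{If $u_0\in L^\infty(\R^n)$ is constant outside a ball, then an e.s. exists.}

\medskip\noindent
The usual references \cite{CP,BK} assume that $\varphi$ is locally Lipschitz, so we verify both facts for continuous $\varphi$ in the Appendix.

\begin{lemma}\label{local}
Let $u,v$ be e.s. with data $u_0,v_0$. Fix $T>0$ and put $Q_R=(0,T)\times K_R$. There is a constant $C$ such that for every $R\ge1$ and a.e. $t\in(0,T)$
\begin{equation}\label{loc}
\int_{K_R}(u-v)^+(t,x)dx\le\int_{\R^n}(u_0-v_0)^+dx+\frac CR\meas(\{u>v\}\cap Q_{2R}).
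\end{equation}
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(K_2)$ with $0\le\psi\le1$ and $\psi=1$ on $K_1$. The fluxes in (K) are bounded and vanish outside $\{u>v\}$. Hence
$$
\frac{d}{dt}\int_{\R^n}(u-v)^+\psi(x/R)dx\le\frac CR\meas\{x\in K_{2R}:u(t,x)>v(t,x)\}
$$
in the sense of distributions. Integrate in $t$ and use (iv).
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{levels}
Let $u$ be an e.s. and $T>0$. If $(u_0-k)^+\in L^1(\R^n)$, then $\{u>l\}\cap\Pi_T$ has finite measure for every $l>k$. If $(k-u_0)^+\in L^1(\R^n)$, then $\{u<l\}\cap\Pi_T$ has finite measure for every $l<k$.
\end{lemma}

\begin{proof}
For the first claim put $\delta=(l-k)/n$, $k_j=k+j\delta$, and
$$
m_j(R)=\meas(\{u>k_j\}\cap Q_R), \quad j=0,\ldots,n.
$$
By Chebyshev's inequality and (\ref{loc}) with $v\equiv k_j$,
$$
\delta\,m_{j+1}(R)\le\int_{Q_R}(u-k_j)^+dtdx\le T\int_{\R^n}(u_0-k)^+dx+\frac{CT}{R}\,m_j(2R).
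$$
Trivially $m_0(R)=O(R^n)$ as $R\to\infty$. By induction $m_j(R)=O(R^{n-j})$, so $m_n(R)$ is bounded, as claimed. For the second claim use the levels $k_j=k-j(k-l)/n$ and apply (\ref{loc}) to the pairs $(k_j,u)$.
\end{proof}

\begin{proposition}\label{comp}
Let $u,v$ be e.s. with data $u_0,v_0$. Suppose there are constants $k<l$ such that $u_0\le k$ and $v_0\ge l$ outside a ball. Then for a.e. $t>0$
$$
\int_{\R^n}(u-v)^+(t,x)dx\le\int_{\R^n}(u_0-v_0)^+dx.
$$
\end{proposition}

\begin{proof}
With $c=(k+l)/2$ we have $\{u>v\}\subset\{u>c\}\cup\{v<c\}$. By Lemma~\ref{levels} this set has finite measure in each $\Pi_T$. Let $R\to\infty$ in (\ref{loc}).
\end{proof}

Finally, conditions (i)--(iii) are stable under limits. A varying flux is allowed here only for the sake of the Appendix.

\begin{lemma}\label{closed}
Let $u_m$ be uniformly bounded and satisfy (i)--(iii) with continuous fluxes $\varphi^m$. If $u_m\to u$ a.e. and $\varphi^m\to\varphi$ locally uniformly, then $u$ satisfies (i)--(iii) with flux $\varphi$.
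\end{lemma}

\begin{proof}
By (iii) with $\eta(u)=u^2/2$, the functions $p_j^m=\div_xB_j(u_m)$ are bounded in $L^2_{loc}(\Pi)$. They converge to $p_j=\div_xB_j(u)$ as distributions, hence weakly in $L^2_{loc}(\Pi)$. This gives (i). It follows that $g(u_m)p_j^m\rightharpoonup g(u)p_j$ in $L^2_{loc}(\Pi)$ for every continuous $g$, which gives (ii). For (iii), take $g=\sqrt{\eta''}$ and use the weak lower semicontinuity of the $L^2$ norm in the last term. The other terms converge by dominated convergence.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem~\ref{th1}}
Fix any $M\ge\|u_0\|_\infty$. For $r\in\N$ use (E) to choose e.s. $u_r^+$ and $u_r^-$ with the initial data
$$
u_{0r}^\pm(x)=\left\{\begin{array}{ll} u_0(x), & |x|<r,\\ \pm(M+1/r), & |x|\ge r.\end{array}\right.
$$
Let $u$ be any e.s. with data $u_0$. Proposition~\ref{comp} gives
\begin{equation}\label{chain}
u_r^-\le u_{r+1}^-\le u_{r+1}^+\le u_r^+, \qquad u_r^-\le u\le u_r^+ \quad\mbox{a.e. in }\Pi.
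\end{equation}
Indeed, for each pair of neighbours in (\ref{chain}) the data are ordered, and outside a ball they are separated by two distinct constants. The first chain does not involve $u$. It shows that the sequences $u_r^\pm$ are monotone and uniformly bounded, so they converge a.e. to bounded functions $u_\pm$. By Lemma~\ref{closed} these satisfy (i)--(iii). They also satisfy (iv), because they lie between $u_r^-$ and $u_r^+$, both of which tend to $u_0$ in $L^1(K_r)$ as $t\to0$, and $r$ is arbitrary. Thus $u_\pm$ are e.s., and the second chain gives $u_-\le u\le u_+$. \qed

\subsection{Proof of Theorem~\ref{th2}}
Carry out the above construction for $u_0$ and $v_0$ with the same constant $M\ge\max(\|u_0\|_\infty,\|v_0\|_\infty)$. The limits are the extremal e.s., whatever $M$ is. Proposition~\ref{comp} applies to the pairs $(u,v_r^+)$ and $(u_r^-,v)$. For both, its right-hand side equals $\int_{K_r}(u_0-v_0)^+dx$. Let $r\to\infty$ and use monotone convergence. \qed

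\subsection{The case of periodic initial data: proof of Theorem~\ref{th3}}
Let $u_0$ be periodic with lattice $L$. A shift by $e\in L$ maps the set of e.s. with data $u_0$ onto itself and preserves order. Hence $u_+$ and $u_-$ are $L$-periodic in $x$.

Mollify the indicator function of a fundamental cell of $L$. This gives a nonnegative $\psi\in C_0^\infty(\R^n)$ with $\sum_{e\in L}\psi(x+e)=1$. The integral of a bounded $L$-periodic function against any derivative of $\psi$ is then zero. So (\ref{weak}) and (iv) give
$$
\int_{\R^n}u_+(t,x)\psi(x)dx=\int_{\R^n}u_0\psi\,dx=\int_{\R^n}u_-(t,x)\psi(x)dx \quad\mbox{for a.e. } t>0.
$$
Since $u_+-u_-$ is nonnegative and periodic, it vanishes. Thus periodic data have exactly one e.s.

Now let $u_0\le v_0$. By Theorem~\ref{th2}, $u=u_-\le v$ if $u_0$ is periodic, and $u\le v_+=v$ if $v_0$ is periodic. \qed

\section{The long time decay property}
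In this section $u$ is an e.s. whose data satisfy (\ref{van}). We look at the layer of $u$ between two levels $0<k<l$. If the flux is not affine, there are two layers that travel at different speeds, while the set $\{u>\kappa\}$ above them must stay in both. If the flux is affine, there is a layer that diffuses. Only one coordinate is involved, and we call it $x_1$.

\subsection{Auxiliary lemmas}
Let $0<k<l$ and $0<s<T$. By a \emph{barrier} for the layer $[k,l]$ we mean a smooth function $\zeta(t,x_1)$ on $[s,T]\times\R$, with bounded first and second derivatives, such that $0\le\zeta\le1$ and, for all $z\in[k,l]$,
\begin{equation}\label{bar}
(z-k)\zeta_t+(\varphi_1(z)-\varphi_1(k))\zeta_{x_1}+(A_{11}(z)-A_{11}(k))\zeta_{x_1x_1}\le0.
\end{equation}

\begin{lemma}\label{layer}
Let $0<k<l$. There are a set $E\subset(0,+\infty)$ of full measure and a function $d$ on $E$, with $d(s)\to0$ as $s\to+\infty$, such that the following holds. For $s\in E$ we have $(u(s,\cdot)-k)^+\in L^1(\R^n)$, and for all $s<T$ in $E$ and every barrier $\zeta$
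\begin{equation}\label{lay}
(l-k)\int_{\{u(T,\cdot)>l\}}\zeta(T,x_1)dx\le\int_{\R^n}(u(s,x)-k)^+\zeta(s,x_1)dx+d(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in\{k,l\}$. By (\ref{van}), $(u_0-h/2)^+$ is integrable, so by Lemma~\ref{levels} the set $\{u>h\}$ has finite measure in each $\Pi_T$. Hence $(u-h)^+$, $[\varphi](u,h)$ and $[A](u,h)$ are integrable on each $\Pi_T$. Let $E$ be the set of common Lebesgue points of the two $L^1(\R^n)$-valued functions $t\mapsto(u(t,\cdot)-h)^+$.

Let $s<T$ belong to $E$, and let $f(t,x_1)\ge0$ be smooth and bounded together with its first and second derivatives. Test (K), for $v\equiv h$, with $f$ multiplied by cutoffs in $x$ and $t$. By the integrability just noted the cutoffs can be removed, and
\begin{multline}\label{test}
\int_{\R^n}(u-h)^+f\,dx\,\Big|_{t=s}^{t=T}\\
\le\int_s^T\!\!\int_{\R^n}\Big((u-h)^+f_t+[\varphi_1](u,h)f_{x_1}+[A_{11}](u,h)f_{x_1x_1}\Big)dxdt.
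\end{multline}
The choice $f=1$ shows that $m(t)=\int_{\R^n}(u-l)^+dx$ is nonincreasing on $E$. Therefore $d(s)=m(s)-\inf_E m$ tends to $0$.

Now add (\ref{test}) for $(h,f)=(k,\zeta)$ and for $(h,f)=(l,1-\zeta)$. Put $w=\min(\max(u,k),l)$. For any function $g$ we have $[g](u,k)-[g](u,l)=g(w)-g(k)$. So the integrand on the right becomes the left side of (\ref{bar}) with $z=w$, and we obtain
$$
\Big(\int_{\R^n}(w-k)\zeta\,dx+m(t)\Big)\Big|_{t=s}^{t=T}\le0.
$$
This implies (\ref{lay}), since $0\le w-k\le(u-k)^+$ and $w=l$ where $u>l$.
\end{proof}

Suitable layers are found by the observation behind Riesz's rising sun lemma.

\begin{lemma}\label{chord}
If a continuous function $g$ has a chord of slope greater than $c$ with ends in $(0,\kappa)$, then there are $0<k<l<\kappa$ such that $g(z)-g(k)\ge c(z-k)$ for all $z\in[k,l]$.
\end{lemma}

\begin{proof}
Let $k'<l$ be the ends of the chord, and let $k$ minimize $g(z)-cz$ on $[k',l]$. The assumption on the slope excludes $k=l$.
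\end{proof}

\subsection{Proof of Theorem~\ref{th4}}
Fix $\kappa>0$. We shall prove that
\begin{equation}\label{goal}
\esslim_{T\to+\infty}\ \sup_{y\in\R^n}\meas\{x\in y+K_1: u(T,x)>\kappa\}=0.
\end{equation}
This suffices. Indeed, $-u$ is an e.s. for the flux $-\varphi(-z)$ and the diffusion $a(-z)$, which satisfy the same hypothesis. So (\ref{goal}) holds for $-u$ as well. Then $\esslimsup_{T\to+\infty}\|u(T,\cdot)\|_X\le\kappa\meas K_1$, and $\kappa$ is arbitrary.

Put $\Lambda=\max_i\|a_{ii}\|_\infty$, so that $0\le A_{11}(z)-A_{11}(k)\le\Lambda(z-k)$ for $z\ge k$. Below, $s$ and $T$ run over the set $E$ of the layer in use.

\medskip
\emph{Case 1: $\varphi$ is not affine on $(0,\kappa)$.} Say $\varphi_1$ is not affine. Then it has two chords of different slopes with ends in $(0,\kappa)$. Choose $c$ strictly between these slopes. For small $\varepsilon>0$, Lemma~\ref{chord} gives a layer $[k,l]\subset(0,\kappa)$ on which
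$$
\varphi_1(z)-\varphi_1(k)\ge(c+\varepsilon+\varepsilon\Lambda)(z-k).
$$
The function $\chi(\sigma)=1/(1+e^\sigma)$ satisfies $|\chi''|\le-\chi'$. Set
$$
\zeta(t,x_1)=\chi\big(\varepsilon(x_1-ct+\varepsilon(T-t))\big).
$$
This is a barrier, because the left side of (\ref{bar}) is at most
$$
\varepsilon\chi'\cdot\big(\varphi_1(z)-\varphi_1(k)-(c+\varepsilon+\varepsilon\Lambda)(z-k)\big)\le0.
$$
We have $\zeta(T,x_1)\ge1/2$ for $x_1\le cT$. For fixed $s$, $\zeta(s,x_1)\to0$ pointwise as $T\to+\infty$. In (\ref{lay}) let $T\to+\infty$, using dominated convergence, and then let $s\to+\infty$. We get
$$
\esslim_{T\to+\infty}\meas\{x: u(T,x)>\kappa,\ x_1\le cT\}=0.
$$
The other chord gives the mirror statement. Lemma~\ref{chord}, applied to $-\varphi_1$, yields a layer on which $\varphi_1(z)-\varphi_1(k)\le(c-\varepsilon-\varepsilon\Lambda)(z-k)$. For this layer $\chi\big(\varepsilon(ct-x_1+\varepsilon(T-t))\big)$ is a barrier, and the same limit follows for the half-space $x_1\ge cT$. Thus the measure of the whole set $\{u(T,\cdot)>\kappa\}$ tends to zero, which is stronger than (\ref{goal}).

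\medskip
\emph{Case 2: $\varphi$ is affine on $(0,\kappa)$.} By hypothesis $a$ does not vanish a.e. on $(0,\kappa)$. As $a=b^\top b$, the same is true of some diagonal entry, say $a_{11}$. Then $A_{11}$ has a chord of positive slope. By Lemma~\ref{chord} there are $\lambda>0$ and a layer $[k,l]\subset(0,\kappa)$ such that
$$
\alpha(z):=\frac{A_{11}(z)-A_{11}(k)}{z-k}\in[\lambda,\Lambda] \quad\mbox{for } k<z\le l.
$$
Let $c$ be the slope of $\varphi_1$ on $(0,\kappa)$. For $y\in\R^n$ we take the Gaussian barrier familiar from parabolic equations in nondivergence form:
$$
\zeta=\tau^{-\lambda/(2\Lambda)}\exp\Big(-\frac{\xi^2}{4\Lambda\tau}\Big), \qquad \tau=1+T-t,\quad \xi=x_1-y_1+c(T-t).
$$
Condition (\ref{bar}) holds because, for $\alpha\in[\lambda,\Lambda]$,
$$
\zeta_t+c\zeta_{x_1}+\alpha\zeta_{x_1x_1}=\Big(\frac{\lambda-\alpha}{2\Lambda\tau}+\frac{(\alpha-\Lambda)\xi^2}{4\Lambda^2\tau^2}\Big)\zeta\le0.
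$$
Since $\zeta(T,x_1)\ge e^{-1/(4\Lambda)}$ for $|x_1-y_1|<1$, inequality (\ref{lay}) gives
\begin{multline*}
(l-k)e^{-1/(4\Lambda)}\meas\{x: u(T,x)>\kappa,\ |x_1-y_1|<1\}\\
\le(1+T-s)^{-\lambda/(2\Lambda)}\int_{\R^n}(u(s,x)-k)^+dx+d(s).
\end{multline*}
The right side does not depend on $y$. Letting $T\to+\infty$ and then $s\to+\infty$, we obtain (\ref{goal}). \qed

\appendix
\section{The facts (K) and (E) for continuous flux}
The arguments here are the standard ones, see \cite{Kr,CP,BK}. They are recorded to show that continuity of $\varphi$ is enough.

\begin{proof}[Proof of (K)]
We double the variables. Let $u=u(t,x)$ and $v=v(s,y)$ be bounded in modulus by $M$, and put $p_j=\div_xB_j(u)$, $q_j=\div_yB_j(v)$. Let $\omega_\varepsilon$ be a nonnegative even mollifier on $\R$, and let $\eta_\varepsilon$ be its convolution with $z^+$, so that $\eta_\varepsilon''=\omega_\varepsilon$.

Use (iii) for $u$ with the entropy $\eta_\varepsilon(\cdot-v)$, and for $v$ with the entropy $\eta_\varepsilon(u-\cdot)$. Up to irrelevant constants, the corresponding fluxes for $f=\varphi$ or $f=A$ are
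\begin{align*}
f^1_\varepsilon&=\eta_\varepsilon'(u-v)(f(u)-f(v))-\int_v^u(f(z)-f(v))\omega_\varepsilon(z-v)dz,\\
f^2_\varepsilon&=\eta_\varepsilon'(u-v)(f(u)-f(v))-\int_u^v(f(z)-f(u))\omega_\varepsilon(u-z)dz.
\end{align*}
By continuity of $f$, both tend to $[f](u,v)$ uniformly as $\varepsilon\to0$. Add the two inequalities and use $|p|^2+|q|^2\ge2p\cdot q$. For $0\le\Phi\in C_0^\infty(\Pi\times\Pi)$, with integrals over $\Pi\times\Pi$, this gives
\begin{multline}\label{dbl}
\int\Big(\eta_\varepsilon(u-v)(\Phi_t+\Phi_s)+\varphi^1_\varepsilon\cdot\nabla_x\Phi+\varphi^2_\varepsilon\cdot\nabla_y\Phi+A^1_\varepsilon\cdot D^2_x\Phi+A^2_\varepsilon\cdot D^2_y\Phi\Big)\\
\ge2\int\omega_\varepsilon(u-v)\,p\cdot q\,\Phi.
\end{multline}
For a continuous function $G$ of two variables put
$$
R^G=\int_{-M}^u\int_v^M G(z,z')\,b^\top(z)b(z')\,dz'dz.
$$
Then
$$
\int G(u,v)\,p\cdot q\,\Phi=-\int\sum_{i,j}R^G_{ij}\,\Phi_{x_iy_j}.
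$$
For $G=g(z)h(z')$ with $g,h\in C^1$ this is (ii), applied once in $x$ and once in $y$. The general case follows by uniform approximation with polynomials.

Take $G=\omega_\varepsilon(z-z')$. The mollifications of $b\mathbf 1_{(v,M)}$ converge to this function in $L^1(\R)$, so $R^G\to[A](u,v)$ pointwise and boundedly. The matrix $[A]$ is symmetric. Hence, writing $\nabla=\nabla_x+\nabla_y$, the limit of (\ref{dbl}) is
$$
\int\Big((u-v)^+(\Phi_t+\Phi_s)+[\varphi](u,v)\cdot\nabla\Phi+[A](u,v)\cdot(\nabla\otimes\nabla)\Phi\Big)\ge0.
$$
Choose $\Phi=f(t,x)\rho_\delta(t-s,x-y)$, where $0\le f\in C_0^\infty(\Pi)$ and $\rho_\delta$ is a mollifier. The operators $\partial_t+\partial_s$ and $\nabla$ annihilate the second factor. Since $[\varphi]$ and $[A]$ are continuous functions of $(u,v)$, the limit $\delta\to0$ gives (K).
\end{proof}

\begin{proof}[Proof of (E)]
We quote the following result of Chen and Perthame \cite{CP}. \emph{If $\varphi$ is smooth, then for every $u_0\in L^1\cap L^\infty(\R^n)$ there is an e.s. $u\in C([0,+\infty);L^1(\R^n))$ with $\|u\|_\infty\le\|u_0\|_\infty$, and these solutions satisfy $\|u(t,\cdot)-v(t,\cdot)\|_1\le\|u_0-v_0\|_1$.}

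The choice of the factor $b$ does not matter here. Any other factor equals $Ob$ a.e., with $O(z)$ a Borel field of orthogonal matrices. By bounded pointwise limits, (ii) extends to bounded Borel $g$. So the change of factor replaces $p$ by $O(u)p$ and preserves (i)--(iii).

After subtracting a constant from the unknown we may assume that $u_0$ has compact support. Take smooth $\varphi^m\to\varphi$ locally uniformly, and let $u_m$ be the corresponding solutions. They are uniformly bounded, and
$$
\|u_m(t,\cdot+z)-u_m(t,\cdot)\|_1\le\|u_0(\cdot+z)-u_0\|_1 \quad\mbox{for all } z\in\R^n.
$$
Hence their mollifications in $x$ converge to them in $L^1(\R^n)$, uniformly in $m$ and $t$. For a fixed mollifier, (\ref{weak}) shows that the mollified functions are Lipschitz in $(t,x)$, uniformly in $m$. By the Arzel\`a--Ascoli theorem a subsequence of $u_m$ converges in $C([0,T];L^1(K_R))$ for all $T$ and $R$, and a further subsequence converges a.e. The limit satisfies (iv), and it satisfies (i)--(iii) by Lemma~\ref{closed}.
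\end{proof}

\end{document}
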